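\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Bounded Recall in Gruenhage's Compact-Point Game}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{topological games, tactics, Markov strategies, metacompactness}

\newcommand{\PK}{\textsf{K}}
\newcommand{\PP}{\textsf{P}}
\newcommand{\cpt}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\ind}{\mathsf{ind}}

\begin{document}
\maketitle

\begin{abstract}
We consider Gruenhage's compact-point game on locally compact Hausdorff spaces and ask how much of the past a winning strategy has to see.
Gruenhage showed that the opponent's last move is enough exactly on metacompact spaces, and that the last move together with the round number is enough exactly on $\sigma$-metacompact spaces.
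Clontz asked whether seeing the last $k$ moves can be more useful than seeing one.

We answer this question in ZFC.
With access to the round number, it never is.
Without it, two moves can be more useful than one, but $k$ moves are never more useful than two.
Moreover, the second move can only help on spaces whose Lindel\"of degree is exactly $\aleph_1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many topological properties can be expressed by the existence of a winning strategy in an infinite two-player game, and restricting the information available to that strategy often yields further natural properties~\cite{Tel87}.
A basic example is the \emph{compact-point game} of Gruenhage~\cite{Gru86}, played on a locally compact space $X$.
In each round, player \PK{} removes a compact set from $X$, and player \PP{} picks a point that has not been removed so far.
Player \PK{} wins if the chosen points tend to infinity.

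\subparagraph*{Limited information}
A \emph{tactic} is a strategy that sees only the opponent's last move, and a \emph{Markov strategy} also sees the round number.
Gruenhage~\cite{Gru86} proved that \PK{} has a winning tactic if and only if $X$ is metacompact, and a winning Markov strategy if and only if $X$ is $\sigma$-metacompact.

Replacing the last move by the last $k$ moves gives \emph{$k$-tactics} and \emph{$k$-Markov strategies}.
How their strength depends on $k$ is a recurring problem, and the answer varies with the game.
In the Banach--Mazur game, Debs~\cite{Deb85} found a space with a winning $2$-tactic but no winning tactic, and Telg\'arsky~\cite{Tel87} conjectured that every further move adds strength.
In certain covering games of Scheepers, $k$-tactics reduce to $3$-tactics (see~\cite{BJS93}).
In the Menger game, $k$-Markov strategies reduce to $2$-Markov strategies~\cite{Clo17}.

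\subparagraph*{Recall in the compact-point game}
Clontz~\cite{Clo16a} raised this problem for the compact-point game: can \PK{} win with a $k$-tactic or a $k$-Markov strategy on spaces beyond those in Gruenhage's theorem?
He examined a candidate space on which \PK{} has a winning strategy, and showed that no $k$-tactic wins there.
To our knowledge, neither a separation nor a reduction was known for any $k\ge 2$.

The situation is simpler in Gruenhage's convergence game at a point~\cite{Gru76}.
There, the opponent may play the limit point itself $k$ times in a row, which erases everything that a $k$-tactic can see, and so recall does not help~\cite{Clo16b}.
The compact-point game is the convergence game at the point $\infty$ of the one-point compactification, with the move $\infty$ forbidden.
We use the same padding idea, but \PP{} now has to pad with points of $X$.
These must avoid the sets already removed, so they can carry information, and the answers to them can obstruct her later moves.

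\subparagraph*{Our contributions}
We determine the strength of $k$-tactics and $k$-Markov strategies for every $k$.
All results are theorems of ZFC, and \cref{tab:results} collects them.
\begin{itemize}
\item Tactics are strictly weaker than $2$-tactics.
We construct a space $X_0$ on which \PK{} has no winning tactic (\cref{thm:noTactic}) but has a winning $2$-tactic (\cref{thm:separation}).
The lower bound uses Moore's negative Ramsey theorem for $\omega_1$.
\item A winning $k$-Markov strategy can be replaced by a winning Markov strategy.
This remains true with an arbitrary countable memory in place of the round counter (\cref{thm:markov}).
\item A winning $k$-tactic can be replaced by a winning $2$-tactic, and even by a winning tactic unless the Lindel\"of degree of the space is $\aleph_1$ (\cref{thm:alephOne,thm:large,cor:main}).
\item Consequently, Markov strategies are strictly stronger than $k$-tactics for all $k$: adding $\aleph_2$ isolated points to $X_0$ leaves a winning Markov strategy but no winning $k$-tactic (\cref{cor:sum}).
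\end{itemize}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Strategy of \PK & A winning one exists iff $X$ is & Reference\\\hline\hline
tactic & metacompact & \cite{Gru86}\\\hline
$k$-tactic, $k\ge2$ & metacompact, or $\sigma$-metacompact with a scale & \cref{cor:main}\\\hline
Markov & $\sigma$-metacompact & \cite{Gru86}\\\hline
$k$-Markov, $k\ge2$ & $\sigma$-metacompact & \cref{thm:markov}
\end{tabular}
\caption{Winning strategies on a locally compact Hausdorff space $X$. The first three rows describe three distinct classes of spaces. Scales are introduced in \cref{def:scale}.}
\label{tab:results}
\end{table}

\subparagraph*{Structure}
\cref{sec:prelim} fixes notation and states the results that we cite.
\cref{sec:lower} constructs $X_0$ and proves the lower bound.
\cref{sec:markov} treats strategies with countable memory, and is used in both later sections.
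\cref{sec:alephOne} treats $k$-tactics on spaces of Lindel\"of degree $\aleph_1$, and \cref{sec:large} on larger spaces.

\section{Preliminaries}\label{sec:prelim}

We write $X^{<\omega}$ for the set of finite sequences over $X$, $X^{\le k}$ for those of length at most $k$, and $\varepsilon$ for the empty sequence.
Concatenation is denoted by juxtaposition.

\subparagraph*{Spaces}
All spaces are locally compact and Hausdorff.
We write $\cpt(X)$ for the set of compact subsets of $X$.
A sequence $(x_i)_{i<\omega}$ \emph{diverges} if every compact set contains $x_i$ for only finitely many $i$.
The \emph{Lindel\"of degree} $L(X)$ equals the least infinite cardinal $\kappa$ such that $X$ is a union of $\kappa$ compact sets.

A family of sets is \emph{point-finite} (resp.\ \emph{point-countable}) if each point lies in finitely (resp.\ countably) many of its members.
A space is \emph{metacompact} if every open cover has a point-finite open refinement.
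It is \emph{$\sigma$-metacompact} if every open cover has an open refinement that is a countable union of point-finite families.
Spaces with $L(X)=\aleph_0$ are paracompact, hence metacompact.

\subparagraph*{The game}
In round $n<\omega$, player \PK{} chooses $K_n\in\cpt(X)$, and then \PP{} chooses $p_n\in X\setminus(K_0\cup\dots\cup K_n)$.
Player \PK{} wins if \PP{} cannot move at some round, or if $(p_n)$ diverges.
One may instead ask that $\{p_n\mid n<\omega\}$ be closed and discrete.
This makes no difference for the strategies below, since \PK{} can always add $p_n$ to $K_{n+1}$.

\subparagraph*{Strategies}
A \emph{strategy} of \PK{} is a function $\sigma\colon X^{<\omega}\to\cpt(X)$.
We call $\sigma(\varepsilon)$ its \emph{opening}, and $\sigma(p_0\dots p_n)$ its \emph{answer} to $p_n$.
A sequence of points is \emph{consistent with $\sigma$} if no term lies in the opening or in the answer to an earlier term.
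The strategy is \emph{winning} if all infinite consistent sequences diverge.

Let $k\ge1$.
The \emph{window} of $h\in X^{<\omega}$ consists of its last $k$ terms, or of all its terms if there are fewer.
A \emph{$k$-tactic} is a strategy whose value at $h$ depends only on the window of $h$.
A \emph{$k$-Markov strategy} may also depend on the length of $h$.
We drop $k$ from these names when $k=1$.

More generally, a strategy with \emph{recall $k$ and countable memory} maintains a \emph{configuration} $(w,m)\in X^{\le k}\times\omega$, initially $(\varepsilon,0)$.
When \PP{} plays $x$, the sequence $w$ is replaced by the window of $wx$, and $m$ is replaced by a fixed function of $(w,m,x)$.
The move of \PK{} is a function of the current configuration.
Both $k$-tactics and $k$-Markov strategies are of this form.

For $h\in X^{<\omega}$ and $v=v_1\dots v_n$, we write
\[
\sigma(h\mid v)=\bigcup_{1\le i\le n}\sigma(hv_1\dots v_i)
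\]
for the union of the answers to the terms of $v$.
We say that $v$ is \emph{free after $h$} if $v_j\notin\sigma(hv_1\dots v_i)$ whenever $1\le i<j\le n$.
This condition does not involve the answers to the terms of $h$.
For a $k$-tactic, both notions depend on $h$ only through its window.

\begin{theorem}[Gruenhage~\cite{Gru86}]\label{thm:gruenhage}
Player \PK{} has a winning tactic on $X$ if and only if $X$ is metacompact, and a winning Markov strategy if and only if $X$ is $\sigma$-metacompact.
\end{theorem}

A \emph{clock rule} for $X$ is a function $\mu\colon X\times\omega\to\cpt(X)$ such that $\mu(x,n)\subseteq\mu(x,n+1)$ for all $x,n$, and every sequence $(x_i)$ with $x_j\notin\mu(x_i,i)$ for all $i<j$ diverges.
A clock rule defines a winning Markov strategy with empty opening.

\begin{lemma}\label{lem:clock}
Let $\mu$ be a clock rule. If the points $x_i$ $(i<\omega)$ lie in one compact set, and $x_j\notin\mu(x_i,n_i)$ for all $i<j$, then the sequence $(n_i)$ is bounded.
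\end{lemma}
\begin{proof}
Otherwise, we pass to a subsequence with $n_i\ge i$ for all $i$.
By monotonicity, $x_j\notin\mu(x_i,i)$ for all $i<j$.
So this subsequence diverges, which is impossible in a compact set.
\end{proof}

\subparagraph*{Combinatorics of $\omega_1$}
We use elementary submodels and the \emph{$\Delta$-system lemma} (see~\cite{Kun11}).
The latter says that for finite sets $E_\xi$ indexed by an uncountable set $I$, there are an uncountable $I'\subseteq I$ and a set $R$, the \emph{root}, with $E_\xi\cap E_\eta=R$ for all distinct $\xi,\eta\in I'$.
Then, for each countable set $C$, we have $E_\xi\cap C\subseteq R$ for all but countably many $\xi\in I'$.

We also need two colourings of pairs of countable ordinals, which we write as symmetric functions.

\begin{theorem}[Moore~\cite{Moo06}]\label{thm:moore}
There is $f\colon[\omega_1]^2\to\omega_1$ such that, for all uncountable $A,B\subseteq\omega_1$ and all $s<\omega_1$, there are $\alpha\in A$ and $\beta\in B$ with $\alpha<\beta$ and $f(\alpha,\beta)=s$.
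\end{theorem}

\begin{theorem}[Todor\v{c}evi\'c~\cite{Tod87}]\label{thm:rho}
There is $\rho\colon[\omega_1]^2\to\omega$ such that $\{\xi<\alpha\mid\rho(\xi,\alpha)\le n\}$ is finite for all $\alpha$ and $n$, and, for all $\xi<\alpha<\beta$,
\[
\rho(\xi,\beta)\le\max\{\rho(\xi,\alpha),\rho(\alpha,\beta)\}
\quad\text{and}\quad
\rho(\xi,\alpha)\le\max\{\rho(\xi,\beta),\rho(\alpha,\beta)\}.
\]
\end{theorem}

Put $\rho(\alpha,\alpha)=0$ and $F_n(\alpha)=\{\xi\le\alpha\mid\rho(\xi,\alpha)\le n\}$.
These sets are finite, contain $\alpha$, and increase with $n$.
The two inequalities give
\begin{equation}\label{eq:coherent}
\alpha\in F_n(\beta)\quad\Longrightarrow\quad F_n(\alpha)=F_n(\beta)\cap[0,\alpha].
\end{equation}

\section{Lower bound}\label{sec:lower}

We construct a space on which tactics do not suffice.
It consists of compact pieces given by adequate families of sets, in the sense of Talagrand~\cite{Tal79}, together with $\aleph_1$ limit points.
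Moore's colouring ensures that two limit points have neighbourhoods that meet in only one piece, while neighbourhoods of many limit points must still overlap heavily.
The labels in the definition are what a $2$-tactic will exploit in \cref{sec:alephOne}.

Let $T=\omega_1\setminus\{0\}$.
After renaming colours, we assume that the set of colours in \cref{thm:moore} is $T$.
For each $s\in T$, fix a surjection $e_s\colon\omega\to s$.
Partition $\omega_1$ into uncountable sets $B_u$ indexed by $u\in\omega_1^{<\omega}$, and define the \emph{label} of $\beta\in B_u$ as $\lab(\beta)=u$.
Let $\bar T=\{\bar s\mid s\in T\}$ be a copy of $T$ disjoint from $\omega_1$, and let $\Gamma=\bar T\cup\omega_1$.
We identify subsets of $\Gamma$ with points of the compact space $2^\Gamma$.

\begin{definition}\label{def:space}
For $s\in T$, a set $A\subseteq\omega_1$ is \emph{$s$-admissible} if
\begin{enumerate}
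\item $\lab(\beta)$ is an initial segment of $e_s$ for all $\beta\in A$, and
\item $\lab(\alpha)\ne\lab(\beta)$ and $f(\alpha,\beta)=s$ for all distinct $\alpha,\beta\in A$.
\end{enumerate}
The subspace $X_0$ of $2^\Gamma$ consists of the singletons $\{\beta\}$ with $\beta<\omega_1$, and of the sets $\{\bar s\}\cup A$ where $s\in T$ and $A$ is $s$-admissible.
For $\gamma\in\Gamma$, let $N_\gamma=\{x\in X_0\mid\gamma\in x\}$.
\end{definition}

\begin{lemma}\label{lem:space}
The sets $N_\gamma$ form a cover of $X_0$ by compact open sets.
The space $X_0$ is locally compact and Hausdorff, satisfies $L(X_0)=\aleph_1$, and has a clock rule.
\end{lemma}
\begin{proof}
We first show that $Y=X_0\cup\{\emptyset\}$ is closed in $2^\Gamma$.
Let $x\notin Y$.
If $x$ meets $\bar T$, then either $x$ contains two elements of $\bar T$, or it contains some $\bar s$ together with one or two ordinals violating $s$-admissibility.
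In both cases, $x$ has a finite subset that is included in no member of $Y$.
If $x$ does not meet $\bar T$, it contains two distinct ordinals $\alpha,\beta$.
With $s=f(\alpha,\beta)$, the sets containing $\alpha$ and $\beta$ but not $\bar s$ form a neighbourhood of $x$ that misses $Y$.

Hence $Y$ is compact, and each $N_\gamma$ is a clopen subset of $Y$.
These $\aleph_1$ sets cover $X_0$.
Each contains at most one of the points $\{\beta\}$, so $X_0$ is not $\sigma$-compact.
Since every compact set is covered by finitely many $N_\gamma$,
\begin{equation}\label{eq:diverge}
\text{$(x_i)$ diverges in $X_0$ if and only if each $\gamma\in\Gamma$ lies in $x_i$ for only finitely many $i$.}
\end{equation}

Let $\mu(x,n)$ be the union of the $N_\gamma$ over those $\gamma\in x$ that belong to $\bar T$ or have a label of length at most $n$.
The labels in an admissible set have distinct lengths, so this union is finite.
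Suppose that $x_j\notin\mu(x_i,i)$ for all $i<j$, and fix $\gamma\in\Gamma$.
For all large $i$, if $\gamma\in x_i$ then $N_\gamma\subseteq\mu(x_i,i)$, and no later term contains $\gamma$.
By~\eqref{eq:diverge}, $\mu$ is a clock rule.
\end{proof}

We use Moore's colouring through the following consequence.

\begin{lemma}\label{lem:clique}
Let $s\in T$, and let $A_n$ $(n<\omega)$ be pairwise disjoint uncountable subsets of $\omega_1$.
There are $\beta_n\in A_n$ such that $f(\beta_m,\beta_n)=s$ for all $m\ne n$.
\end{lemma}
\begin{proof}
Call $\alpha$ and $\beta$ \emph{neighbours} if $f(\alpha,\beta)=s$.
We claim that, for disjoint uncountable sets $A$ and $B$, all but countably many elements of $A$ have uncountably many neighbours in $B$.
Suppose that the set $A'$ of exceptions is uncountable.
By recursion on $\nu<\omega_1$, choose $a_\nu\in A'$ above all $b_\xi$ with $\xi<\nu$.
Then choose $b_\nu\in B$ above $a_\nu$ that is not a neighbour of any $a_\xi$ with $\xi\le\nu$.
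We have $a_\xi<b_\nu$ exactly when $\xi\le\nu$, so the sets $\{a_\nu\mid\nu<\omega_1\}$ and $\{b_\nu\mid\nu<\omega_1\}$ contradict \cref{thm:moore}.

By the claim, some $\beta_0\in A_0$ has uncountably many neighbours in every $A_n$ with $n\ge1$.
We replace each such $A_n$ by the set of these neighbours, choose $\beta_1\in A_1$ in the same way, and continue.
\end{proof}

\begin{theorem}\label{thm:noTactic}
The space $X_0$ is not metacompact. Hence \PK{} has no winning tactic on $X_0$.
\end{theorem}
\begin{proof}
Consider any open refinement of the cover $\{N_\gamma\mid\gamma\in\Gamma\}$.
For each $\beta<\omega_1$, pick a member $O_\beta$ containing the point $\{\beta\}$.
Necessarily $O_\beta\subseteq N_\beta$, so the sets $O_\beta$ are pairwise distinct.
We will find a point in infinitely many of them.

The set $O_\beta$ includes $N_\beta\setminus\bigcup_{\gamma\in E}N_\gamma$ for some finite $E\subseteq\Gamma\setminus\{\beta\}$.
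For an ordinal $\alpha\in E$, we have $N_\alpha\cap N_\beta\subseteq N_{\bar s}$ with $s=f(\alpha,\beta)$.
So there is a finite $E_\beta\subseteq T$ such that
\begin{equation}\label{eq:nbhd}
N_\beta\cap N_{\bar s}\subseteq O_\beta\quad\text{for all $s\in T\setminus E_\beta$.}
\end{equation}

For each $u\in\omega_1^{<\omega}$, choose an uncountable $B'_u\subseteq B_u$ such that $(E_\beta)_{\beta\in B'_u}$ is a $\Delta$-system, with root $R_u$.
By closing off in $\omega$ steps, we find $s\in T$ such that $R_u\subseteq s$ for all $u\in s^{<\omega}$.
Let $u_n$ be the initial segment of $e_s$ of length $n$.
Then $u_n\in s^{<\omega}$, so $s\notin R_{u_n}$.
Hence $A_n=\{\beta\in B'_{u_n}\mid s\notin E_\beta\}$ omits at most one element of $B'_{u_n}$.

Let $\beta_n\in A_n$ be given by \cref{lem:clique}.
The set $A=\{\beta_n\mid n<\omega\}$ is $s$-admissible.
By~\eqref{eq:nbhd}, the point $\{\bar s\}\cup A$ lies in every $O_{\beta_n}$, so the refinement is not point-finite.
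The second statement follows from \cref{thm:gruenhage}.
\end{proof}

\section{Countable memory}\label{sec:markov}

We now show that a round counter is at least as useful as any bounded recall combined with any countable memory.
If \PP{} pads her moves with points from a fixed countable set, only countably many situations can arise between two of her real moves.
In round $n$, a Markov strategy can prepare for the first $n+1$ of them.

\begin{theorem}\label{thm:markov}
If \PK{} has a winning strategy on $X$ with recall $k$ and countable memory, then $X$ has a clock rule.
In particular, for every $k\ge1$, player \PK{} has a winning $k$-Markov strategy if and only if $X$ is $\sigma$-metacompact.
\end{theorem}
\begin{proof}
Let $\sigma$ be such a strategy, with opening $K_0$.
If $X$ is compact, we take $\mu(x,n)=X$.
Otherwise, let $D$ be the set of terms of some infinite sequence consistent with $\sigma$.
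Then $D$ is countably infinite and has finite intersection with every compact set.

A \emph{situation} is a triple $(w,m,E)$ with $w\in D^{\le k}$, $m<\omega$, and $E\subseteq D$ finite.
It records a configuration and the points of $D$ already removed.
Enumerate all situations as $c_0,c_1,\dots$.

Given a situation $c=(w,m,E)$ and a point $x$, run $\sigma$ from the configuration $(w,m)$.
Let \PP{} play $x$ and then $k$ points of $D\setminus E$, each outside the answers given so far in this run.
Fix one such choice $d(c,x)\in D^k$.
Let $A(c,x)$ be the union of the $k+1$ answers, and let $m'$ be the final memory state.
The \emph{successor} of $c$ under $x$ is the situation $\big(d(c,x),\,m',\,E\cup(A(c,x)\cap D)\big)$.
Define
\[
\mu(x,n)=K_0\cup\bigcup_{l\le n}A(c_l,x).
\]

Suppose that $x_j\notin\mu(x_i,i)$ for all $i<j$, but that a compact set $C$ contains $x_n$ for all $n$ in an infinite set $J$.
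We define situations $t_i$ and indices $1\le n_0<n_1<\cdots$ in $J$.
Let $t_0=(\varepsilon,0,K_0\cap D)$.
If $t_i=c_l$, choose $n_i\ge l$, and let $t_{i+1}$ be the successor of $t_i$ under $x_{n_i}$.
Consider the sequence
\[
x_{n_0}\ d(t_0,x_{n_0})\ x_{n_1}\ d(t_1,x_{n_1})\ \cdots.
\]
By induction, $t_i$ gives the configuration of $\sigma$ and the set of removed points of $D$ just before $x_{n_i}$ is played.
Hence the padding moves avoid all sets removed before them.
The set removed before $x_{n_i}$ is $K_0\cup\bigcup_{j<i}A(t_j,x_{n_j})$.
It is included in $\mu(x_0,0)\cup\bigcup_{j<i}\mu(x_{n_j},n_j)$, so it does not contain $x_{n_i}$.
The sequence is therefore consistent with $\sigma$ and visits $C$ infinitely often, a contradiction.

Thus $\mu$ is a clock rule. The last statement follows from \cref{thm:gruenhage}.
\end{proof}

\section{Spaces of Lindel\"of degree \texorpdfstring{$\aleph_1$}{aleph 1}}\label{sec:alephOne}

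In this section, we identify the condition under which a $2$-tactic can do without a round counter.
It resembles a clock rule, except that time is measured by an arbitrary increasing sequence of countable ordinals.

\begin{definition}\label{def:scale}
A \emph{scale} for $X$ consists of an increasing sequence $(V_\alpha)_{\alpha<\omega_1}$ of $\sigma$-compact sets covering $X$, and compact sets $g(\alpha,x)$ defined whenever $x\notin V_\alpha$, with the following property.
If $\alpha_0<\alpha_1<\cdots$, if $x_i\notin V_{\alpha_i}$ for all $i$, and if $x_j\notin g(\alpha_i,x_i)$ for all $i<j$, then $(x_i)$ diverges.
\end{definition}

We first extract a scale from a $k$-tactic, by giving \PP{} a separate supply of padding for each $\alpha$.

\begin{lemma}\label{lem:toScale}
If $L(X)=\aleph_1$ and \PK{} has a winning $k$-tactic on $X$, then $X$ has a scale.
\end{lemma}
\begin{proof}
Let $\sigma$ be a winning $k$-tactic, and write $X=\bigcup_{\nu<\omega_1}C_\nu$ with each $C_\nu$ compact.
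By recursion on $\nu<\omega_1$, choose a point $d_\nu$ outside the $\sigma$-compact set
\[
W_\nu=\bigcup_{\xi<\nu}C_\xi\ \cup\ \bigcup\big\{\sigma(w)\mid w\in\{d_\xi\mid\xi<\nu\}^{\le k}\big\}.
\]
Every sequence $(d_{\nu_i})$ with increasing indices is consistent with $\sigma$.
So each compact set contains $d_\nu$ for only finitely many $\nu$.

Let $I_\alpha$ be the interval $[\omega\alpha,\omega\alpha+\omega)$, and put $V_\alpha=W_{\omega\alpha+\omega}$.
Let $\ell_\alpha$ list, in order, the points $d_\nu$ for the first $k$ indices $\nu\in I_\alpha$.
For $x\notin V_\alpha$, choose a sequence $q(\alpha,x)$ of $k$ points $d_\nu$, with later indices in $I_\alpha$, such that $x\,q(\alpha,x)$ is free after $\ell_\alpha$.
This is possible because each answer excludes only finitely many indices.
Define
\[
g(\alpha,x)=\sigma\big(\ell_\alpha\mid x\,q(\alpha,x)\big).
\]

Suppose that $(\alpha_i)$ and $(x_i)$ violate \cref{def:scale}.
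Passing to a subsequence, we may assume that all $x_i$ lie in one compact set.
Passing to a further subsequence, we may assume that for $i<j$ the set $g(\alpha_i,x_i)$ contains no $d_\nu$ with $\nu\in I_{\alpha_j}$.
We show that
\[
\ell_{\alpha_0}\ x_0\ q(\alpha_0,x_0)\ \ell_{\alpha_1}\ x_1\ q(\alpha_1,x_1)\ \cdots
\]
is consistent with $\sigma$, which is a contradiction.

The opening equals $W_0$, which contains no term of the sequence.
The answers to the terms of $x_i\,q(\alpha_i,x_i)$ are included in $g(\alpha_i,x_i)$.
They miss the later terms of that segment by freeness, and all subsequent terms by our assumptions.
Finally, consider a term $d_\nu$ of $\ell_{\alpha_i}$.
Its window consists of points $d_\xi$ with $\xi\le\nu$, so the answer to it is included in $W_{\nu+1}$.
This set contains no $d_\eta$ with $\eta>\nu$.
It contains no $x_j$ with $j\ge i$ either, as $W_{\nu+1}\subseteq V_{\alpha_j}$.
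\end{proof}

For the converse, \PK{} would like to answer $x$ with $g(\alpha,x)$, where $\alpha$ comes from the most recent move of \PP{} that lies lower than $x$ in the sequence $(V_\alpha)$.
That move may be arbitrarily far in the past.
The function $\rho$ lets him narrow $\alpha$ down to a finite set using only the last two moves.
Coherent families of finite sets or finite-to-one functions have been used before to build strategies of recall two, in the countable-finite game~\cite{Kos93} and the Menger game~\cite{CD18}.

\begin{lemma}\label{lem:fromScale}
If $X$ has a clock rule and a scale, then \PK{} has a winning $2$-tactic on $X$.
\end{lemma}
\begin{proof}
Let $\mu$ be a clock rule, and let $(V_\alpha)$ and $g$ form a scale.
Write $V_\alpha=\bigcup_n C_{\alpha,n}$, where the $C_{\alpha,n}$ are compact and increase with $n$.
The \emph{level} $\lev(x)$ of a point $x$ is the least $\alpha$ with $x\in V_\alpha$.
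Its \emph{index} $\ind(x)$ is the least $n$ with $x\in C_{\lev(x),n}$.

Player \PK{} opens with $\emptyset$.
Suppose that the last two moves are $y$ and then $x$, where we take $y=x$ if only one move has been made.
He computes
\[
\alpha=\lev(x),\qquad n=\max\big\{\rho(\lev(y),\lev(x)),\ \ind(y),\ \ind(x)\big\},
\]
and answers with the compact set
\begin{equation}\label{eq:twoTactic}
\mu(x,n)\ \cup\bigcup_{\xi\in F_n(\alpha)}C_{\xi,n}\ \cup\bigcup_{\xi\in F_n(\alpha)\setminus\{\alpha\}}g(\xi,x).
\end{equation}
Let $(p_j)$ be consistent with this $2$-tactic.
Write $\lambda_j=\lev(p_j)$, and let $n_j$ be the number used in the answer to $p_j$.
That answer includes $C_{\lambda_j,\ind(p_j)}$, so
\begin{equation}\label{eq:distinct}
\text{no two moves have both the same level and the same index.}
\end{equation}

\begin{claim}\label{cl:trace}
Let $i<j$ be such that $\lambda_i<\lambda_j\le\lambda_m$ whenever $i<m\le j$.
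Then $\ind(p_i)\le n_j$, and the answer to $p_j$ includes $g(\lambda_i,p_j)$.
\end{claim}
\begin{claimproof}
Put $N=n_j$ and $\alpha=\lambda_j$.
We show by downward induction on $m=j,\dots,i+1$ that $\alpha\in F_N(\lambda_m)$ and $n_m\le N$.
This is clear for $m=j$.

Let $i<m<j$, and assume it for $m+1$.
Then $\rho(\lambda_m,\lambda_{m+1})\le N$.
By~\eqref{eq:coherent}, the sets $F_N(\lambda_m)$ and $F_N(\lambda_{m+1})$ agree up to and including $\min\{\lambda_m,\lambda_{m+1}\}$, which is at least $\alpha$.
So $\alpha\in F_N(\lambda_m)$.
If $n_m>N$, then the answer to $p_m$ includes $C_{\alpha,n_m}$.
This set contains $p_j$ because $\ind(p_j)\le N$, contradicting consistency.
Hence $n_m\le N$, which completes the induction.

From $n_{i+1}\le N$ we obtain $\ind(p_i)\le N$ and $\lambda_i\in F_N(\lambda_{i+1})$.
Since also $\alpha\in F_N(\lambda_{i+1})$ and $\lambda_i<\alpha$, property~\eqref{eq:coherent} gives $\lambda_i\in F_N(\alpha)\setminus\{\alpha\}$.
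The claim follows from~\eqref{eq:twoTactic}.
\end{claimproof}

Suppose that a compact set contains $p_j$ for all $j$ in an infinite set $J$.
By \cref{lem:clock}, there is $N$ with $n_j\le N$ for all $j\in J$.
These moves have index at most $N$, so by~\eqref{eq:distinct} they have infinitely many different levels.
Choose $j_0<j_1<\cdots$ in $J$ with strictly increasing levels.

For $r\ge1$, let $i_r$ be the largest $i<j_r$ with $\lambda_i<\lambda_{j_r}$.
Then $j_{r-1}\le i_r<j_r$, so the $i_r$ are distinct.
By \cref{cl:trace}, $\ind(p_{i_r})\le N$.
By~\eqref{eq:distinct} again, the levels $\lambda_{i_r}$ take infinitely many values, and we may pass to a subsequence on which they strictly increase.
We have $p_{j_r}\notin V_{\lambda_{i_r}}$, and by \cref{cl:trace} the answer to $p_{j_r}$ includes $g(\lambda_{i_r},p_{j_r})$.
By \cref{def:scale}, this subsequence of $(p_{j_r})$ diverges, although it lies in a compact set.
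This contradiction shows that the $2$-tactic is winning.
\end{proof}

\begin{theorem}\label{thm:alephOne}
If $L(X)=\aleph_1$ and \PK{} has a winning $k$-tactic on $X$, then he has a winning $2$-tactic.
\end{theorem}
\begin{proof}
The space has a clock rule by \cref{thm:markov} and a scale by \cref{lem:toScale}, so \cref{lem:fromScale} applies.
\end{proof}

The space from \cref{sec:lower} shows that this bound is tight.

\begin{theorem}\label{thm:separation}
On $X_0$, player \PK{} has a winning $2$-tactic but no winning tactic.
\end{theorem}
\begin{proof}
By \cref{lem:space,thm:noTactic,lem:fromScale}, it remains to give a scale.
Let $V_\alpha$ consist of the sets $N_{\bar s}$ with $s\le\alpha$ and the points $\{\beta\}$ with $\beta\le\alpha$.
For $x\notin V_\alpha$, let $g(\alpha,x)$ be the union of the $N_\gamma$ over those $\gamma\in x$ that belong to $\bar T$ or have a label in which $\alpha$ does not occur.

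We check that this union is finite.
This is clear if $x$ is a singleton.
If $x=\{\bar s\}\cup A$, then $\alpha<s$, so $\alpha=e_s(m)$ for some $m$.
The labels in $A$ are distinct initial segments of $e_s$, and those without $\alpha$ have length at most $m$.

Let $(\alpha_i)$ and $(x_i)$ be as in \cref{def:scale}, and fix $\gamma\in\Gamma$.
A label contains only finitely many of the $\alpha_i$.
So for all large $i$, if $\gamma\in x_i$ then $N_\gamma\subseteq g(\alpha_i,x_i)$, and no later term contains $\gamma$.
By~\eqref{eq:diverge}, the sequence $(x_i)$ diverges.
\end{proof}

\section{Spaces of larger Lindel\"of degree}\label{sec:large}

When $L(X)>\aleph_1$, player \PP{} has enough room to make her padding uninformative.

\begin{theorem}\label{thm:large}
If $L(X)>\aleph_1$ and \PK{} has a winning $k$-tactic on $X$, then he has a winning tactic.
\end{theorem}

The proof uses two kinds of padding.
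Each real move is surrounded by points from a fixed set $D$ of size $\aleph_1$.
Consecutive blocks are then joined by a \emph{link}, which imitates a fixed sequence $r$ lying far away from $D$.

Let $\sigma$ be a winning $k$-tactic.
By \cref{thm:markov}, $X$ is $\sigma$-metacompact.
It therefore has a point-countable cover $\cU$ by open sets with compact closure.
For each $w\in X^{\le k}$, fix a finite family $S(w)\subseteq\cU$ covering $\sigma(w)$.
In this section, \emph{opening} and \emph{answer} refer to these families.
Thus $S(h\mid v)$ is the finite family of all sets in the answers to the terms of $v$, and $v$ is \emph{free after $h$} if none of its terms is covered by the answer to an earlier term of $v$.
A sequence is \emph{$S$-consistent} if no term is covered by the opening or by an earlier answer.
Such a sequence is consistent with $\sigma$.

Choose $\aleph_1$ points recursively, each outside all members of $\cU$ that contain an earlier one.
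This gives a set $D$ of size $\aleph_1$ that meets each member of $\cU$ in at most one point.
For a sufficiently large regular $\theta$, let $M$ be an elementary submodel of $H(\theta)$ of size $\aleph_1$, with $X,\cU,S\in M$ and $D\subseteq M$.

No $\aleph_1$ members of $\cU$ cover $X$.
So we can choose $r\in X^k$, one term at a time, such that no term of $r$ is covered by $\cU\cap M$, and $r$ is free after every $t\in D^k$.
For $t\in D^k$, define the finite families
\[
R^+(t)=S(t\mid r)\cap M,\qquad R^-(t)=S(r\mid t)\cap M.
\]
The point of the next lemma is that the two ends of a link are controlled independently of each other.

\begin{lemma}\label{lem:link}
Let $t,t'\in D^k$, with $t'$ free after $r$.
For every countable $\cC\subseteq\cU$, there is $u\in X^k$ such that
\begin{enumerate}
\item no term of $u$ is covered by $\cC$;
\item $u$ is free after $t$, and $t'$ is free after $u$;
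\item $S(t\mid u)\cap\cC\subseteq R^+(t)$ and $S(u\mid t')\cap\cC\subseteq R^-(t')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequences $t,t'$ belong to $M$.
So do $R^+(t)$ and $R^-(t')$, being finite subsets of $M$.
If the conclusion fails for some countable $\cC$, then by elementarity it fails for some countable $\cC\in M$.
Such a family is a subset of $M$, and then $u=r$ satisfies all three conditions.
\end{proof}

\begin{proof}[Proof of \cref{thm:large}]
We first define the tactic.
Partition $D$ into infinite sets $D_\xi$, $\xi<\omega_1$.
A finite subfamily of $\cU$ covers only finitely many points of $D$, so we can make the following choices one term at a time.
\begin{itemize}
\item Let $t_0\in D^k$ be $S$-consistent. Put $\cS_0=S(\varepsilon)\cup S(\varepsilon\mid t_0)\cup R^+(t_0)$.
\item For each $\xi$, let $\ell_\xi\in D_\xi^k$ be free after $r$.
\item For each $\xi$ and each $x\in X$, let $q_\xi(x)\in D_\xi^k$ be such that $R^-(\ell_\xi)$ covers none of its terms, and $x\,q_\xi(x)$ is free after $\ell_\xi$.
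\end{itemize}
Put
\[
B_\xi(x)=S\big(\ell_\xi\mid x\,q_\xi(x)\big)\cup R^+\big(q_\xi(x)\big).
\]
Choose an uncountable $I\subseteq\omega_1$ such that $(R^-(\ell_\xi))_{\xi\in I}$ is a $\Delta$-system, with root $R^*$.
For each $x$, choose an uncountable $I_x\subseteq I$ such that $(B_\xi(x))_{\xi\in I_x}$ is a $\Delta$-system, with root $B(x)$.
The tactic $\tau$ opens with the closure of $\bigcup(\cS_0\cup R^*)$, and answers $x$ with the closure of $\bigcup B(x)$.
These sets are compact.

Suppose that $\tau$ is not winning.
Passing to a subsequence, we obtain points $x_i$ $(i<\omega)$ in one compact set, such that $\cS_0\cup R^*$ covers no $x_i$, and $B(x_i)$ covers no $x_j$ with $j>i$.
Let $\cC^*$ be the family of members of $\cU$ that contain some $x_i$.
It is countable, since $\cU$ is point-countable.

We build finite $S$-consistent sequences $h_0,h_1,\dots$, each extending the previous one, and finite families $\cS_i\subseteq\cU$, such that
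\begin{itemize}
\item $h_i$ ends with some $t_i\in D^k$;
\item $\cS_i$ includes $R^+(t_i)$, the opening, and the answers to all terms of $h_i$;
\item $\cS_i$ covers no $x_j$ with $j\ge i$.
\end{itemize}
These conditions hold for $h_0=t_0$ and $\cS_0$.

Given $h_i$ and $\cS_i$, choose $\xi\in I_{x_i}$ such that
\begin{equation}\label{eq:choice}
\text{$\cS_i$ covers no point of $D_\xi$,}\qquad
R^-(\ell_\xi)\cap\cC^*\subseteq R^*,\qquad
B_\xi(x_i)\cap\cC^*\subseteq B(x_i).
\end{equation}
Each requirement excludes only countably many $\xi$.
Write $\ell=\ell_\xi$ and $q=q_\xi(x_i)$.
Let $\cC$ be the countable family consisting of $\cC^*$, $\cS_i$, and all members of $\cU$ that contain a term of $\ell$ or $q$.
Let $u$ be given by \cref{lem:link} for $t_i$, $\ell$ and $\cC$.
Put
\[
h_{i+1}=h_i\,u\,\ell\,x_i\,q,\qquad t_{i+1}=q,\qquad
\cS_{i+1}=\cS_i\cup S(t_i\mid u)\cup S(u\mid\ell)\cup B_\xi(x_i).
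\]
As $t_i$, $u$ and $\ell$ have length $k$, the family $\cS_{i+1}$ includes all new answers, as well as $R^+(q)$.
We check, for each of its four parts, that the answers in it cover no later term of $h_{i+1}$, and that the part covers no $x_j$ with $j>i$.
\begin{enumerate}
\item The family $\cS_i$ covers no term of $u$, since $\cS_i\subseteq\cC$.
It covers no term of $\ell$ or $q$ by~\eqref{eq:choice}, and no $x_j$ with $j\ge i$ by the induction hypothesis.
\item The sequence $u$ is free after $t_i$.
Suppose that a member of $S(t_i\mid u)$ contains a term of $\ell$ or $q$, or some $x_j$ with $j\ge i$.
Then it belongs to $\cC$, hence to $R^+(t_i)\subseteq\cS_i$.
This contradicts the previous item.
\item The sequence $\ell$ is free after $u$.
Suppose that a member of $S(u\mid\ell)$ contains a term of $q$ or some $x_j$.
Then it belongs to $\cC$, hence to $R^-(\ell)$.
By the choice of $q$, it contains no term of $q$.
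So it contains some $x_j$, and belongs to $R^*$ by~\eqref{eq:choice}.
But $R^*$ covers no $x_j$.
\item The sequence $x_i\,q$ is free after $\ell$.
A member of $B_\xi(x_i)$ containing some $x_j$ with $j>i$ would belong to $B(x_i)$ by~\eqref{eq:choice}, which is impossible.
\end{enumerate}
This completes the induction.
The union of the $h_i$ is consistent with $\sigma$ and has $(x_i)$ as a subsequence, so it does not diverge.
This contradicts the fact that $\sigma$ is winning.
\end{proof}

We can now describe the strength of $k$-tactics on all spaces.

\begin{corollary}\label{cor:main}
For every space $X$ and every $k\ge2$, the following are equivalent:
\begin{enumerate}
\item \PK{} has a winning $k$-tactic;
\item \PK{} has a winning $2$-tactic;
\item $X$ is metacompact, or $X$ is $\sigma$-metacompact and has a scale.
\end{enumerate}
If $L(X)\ne\aleph_1$, they are also equivalent to \PK{} having a winning tactic.
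\end{corollary}
\begin{proof}
Assume~(1).
If $L(X)=\aleph_0$, then $X$ is metacompact.
If $L(X)>\aleph_1$, the same holds by \cref{thm:large,thm:gruenhage}.
In both cases, \PK{} has a winning tactic.
If $L(X)=\aleph_1$, then $X$ is $\sigma$-metacompact and has a scale, by \cref{thm:markov,lem:toScale}.
So (1) implies~(3).
Next, (3) implies~(2) by \cref{thm:gruenhage,thm:markov,lem:fromScale}.
Finally, every tactic and every $2$-tactic is a $k$-tactic.
\end{proof}

\begin{corollary}\label{cor:sum}
Let $X_1$ be the topological sum of $X_0$ and a discrete space of size $\aleph_2$.
On $X_1$, player \PK{} has a winning Markov strategy but no winning $k$-tactic for any $k$, although he has a winning $2$-tactic on each summand.
\end{corollary}
\begin{proof}
We extend the clock rule of \cref{lem:space} by $\mu(x,n)=\{x\}$ on the discrete summand, and obtain a clock rule for $X_1$.
The space $X_1$ is not metacompact, because its closed subspace $X_0$ is not.
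Since $L(X_1)=\aleph_2$, \cref{thm:large,thm:gruenhage} rule out winning $k$-tactics.
On the summands, \PK{} wins by \cref{thm:separation} and by the tactic $x\mapsto\{x\}$, respectively.
\end{proof}

\section{Conclusion}

For the compact-point game on locally compact Hausdorff spaces, the $k$-tactics and $k$-Markov strategies fall into exactly three levels of strength: tactics, $2$-tactics and Markov strategies.
The first two levels differ only at Lindel\"of degree $\aleph_1$, and countable memory adds nothing to the third.
Our description of the middle level is combinatorial.
We do not know whether the existence of a scale can be replaced by a refinement property of open covers, as in Gruenhage's characterisations of the other two levels.

\end{document}
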